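\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\dOm}{{\partial\Omega}}
\DeclareMathOperator{\dv}{div}

\title[Convexity for boundary reactions]{A Casten--Holland and Matano theorem for boundary reactions: Steklov convexity, exact thresholds, and systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabr\'e, C\'onsul, and Kurzke discovered that convexity of the domain does not rule out stable patterns when the reaction acts on the boundary. We find a condition that takes its place. Call a simply connected planar domain Steklov-convex if each boundary point is a point of maximal speed for some one-parameter group of conformal automorphisms. We prove that in such a domain all stable solutions are constant, for every nonlinearity. The condition is equivalent to the Bakry--\'Emery gradient estimate for the Dirichlet-to-Neumann semigroup, just as convexity is for the Neumann heat semigroup. It is also equivalent to an inequality for the renormalized energy. For rounded rectangles, and for rounded regular polygons with an even number of sides, it is necessary as well and gives the exact threshold at which patterns appear.

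For gradient systems we determine all simply connected planar domains without stable patterns. Those with two orthogonal axes of symmetry are the disks and the Angenent ovals. In dimensions $n\geq3$, we exclude patterns in all domains that are $C^3$ close to a ball.
\end{abstract}

\maketitle

\section{Introduction}

We begin by recalling how convexity enters the classical theorem on interior reactions. We then pass to boundary reactions, and to the condition that replaces convexity for them. All domains are bounded and smooth, all solutions belong to $C^2(\overline\Omega)$, and a \emph{pattern} means a nonconstant stable solution.

\subsection{Interior reactions and convexity}

The starting point of the subject is due to Casten and Holland and to Matano.

\begin{theorem}[\cite{CH,Mat}]\label{thm:CHM}
Let $\Omega\subset\R^n$ be convex and $f\in C^1(\R)$. Then every stable solution of $-\Delta u=f(u)$ in $\Omega$, $\partial_\nu u=0$ on $\dOm$, is constant.
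\end{theorem}

Nothing is required of the reaction: the shape of the domain alone forbids patterns. The same is true for gradient systems \cite{JM,Lop}. Convexity is used to make $|\nabla u|$ a subsolution of the linearized problem. This mechanism characterizes convex domains. Indeed, $\Omega$ is convex if and only if its Neumann heat semigroup satisfies the Bakry--\'Emery estimate
\begin{equation}\label{eq:BEint}
|\nabla e^{t\Delta}v|\le e^{t\Delta}|\nabla v|
\end{equation}
for all smooth $v$ and all $t\ge0$; see \cite{BE,Wan}.

\subsection{Boundary reactions and main results}

Consider now
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{cl}
\Delta u=0&\text{in }\Omega\\[3pt]
\partial_\nu u=f(u)&\text{on }\dOm .
\end{array}\right.
\end{equation}
A solution is stable if
\begin{equation}\label{eq:stab}
\int_\Omega|\nabla\xi|^2\,dx-\int_\dOm f'(u)\,\xi^2\,d\mathcal H^{n-1}\ge0\qquad\text{for all }\xi\in C^1(\overline\Omega).
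\end{equation}
The model case is the Allen--Cahn reaction $f(u)=(u-u^3)/\e$.

In 1996, C\'onsul \cite{Con} showed that balls carry no patterns, whatever $f$ is. Patterns in dumbbells were found by C\'onsul and Sol\`a-Morales \cite{CS} in 1999, and C\'onsul and Jorba \cite{CJ} computed one in a square in 2005. In 2026, Cabr\'e, C\'onsul, and Kurzke \cite{CCK} proved that Theorem~\ref{thm:CHM} fails for \eqref{eq:pde}, even in strictly convex planar domains close to a disk. See also the survey \cite{Cab}, and Sonego \cite{Son} for elongated convex domains.

To state the criterion of \cite{CCK}, let $\Omega\subset\R^2$ be simply connected and let $\psi$ be a conformal map from the unit disk onto $\Omega$. Set
\[
a(\theta)=|\psi'(e^{i\theta})|,\qquad g(\theta)=1/a(\theta).
\]
The \emph{renormalized energy} of two points $p=\psi(e^{ix})$ and $q=\psi(e^{iy})$ is
\begin{equation}\label{eq:W}
W(p,q)=\frac2\pi\log\frac{|e^{ix}-e^{iy}|^2}{g(x)g(y)} .
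\end{equation}
It does not depend on the choice of $\psi$.

\begin{theorem}[{\cite[Theorem 1.4]{CCK}}]\label{thm:CCK}
If $W$ has an isolated local minimizer $(p,q)$ with $p\ne q$, then \eqref{eq:pde} with $f(u)=(u-u^3)/\e$ has a pattern for all sufficiently small $\e>0$.
\end{theorem}

This leaves the original question without a positive answer. Which domains forbid patterns for every boundary reaction? To our knowledge, the ball has been the only known example. Asymptotics as $\e\to0$ for a fixed double well cannot settle the matter, since for general $f$ a solution need not have sharp transitions.

Our answer is in terms of the holomorphic vector fields on $\Omega$ that are continuous up to $\dOm$ and tangent to it. They generate the conformal automorphisms of $\Omega$ and form a real vector space of dimension three. We call them \emph{conformal fields}.

\begin{definition}\label{def:SC}
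A simply connected domain $\Omega\subset\R^2$ is \emph{Steklov-convex} if for every $p\in\dOm$ there is a conformal field $X\not\equiv0$ with $|X(p)|=\max_{\dOm}|X|$.
\end{definition}

In a disk, the rotation field serves all points at once. Steklov-convex domains are convex.\footnote{By the Cauchy--Riemann equations, the curvature at $p$ equals $\partial_\nu\log|X|(p)$. This is positive by the maximum modulus principle and Hopf's lemma.} The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be Steklov-convex and let $f\in C^1(\R)$. Then every stable solution of \eqref{eq:pde} is constant.
\end{theorem}

The next result shows that Definition~\ref{def:SC} is the exact counterpart of convexity in the sense of \eqref{eq:BEint}. It also shows that the function $W$, which was introduced to construct patterns as $\e\to0$, can exclude them for all reactions at once. Let $\Lambda_\Omega$ be the Dirichlet-to-Neumann operator and $\partial_s$ the counterclockwise arclength derivative. The subscripts $p$ and $q$ on $W$ denote $\partial_s$ in the first and in the second variable.

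\begin{theorem}\label{thm:equiv}
For a simply connected domain $\Omega\subset\R^2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is Steklov-convex.
\item[(b)] For all $p\in\dOm$ and $q,q'\in\dOm\setminus\{p\}$,
\[
W_{pp}(p,q)-W_{pp}(p,q')\le W_{pq}(p,q)+W_{pq}(p,q').
\]
\item[(c)] $|\partial_s e^{-t\Lambda_\Omega}v|\le e^{-t\Lambda_\Omega}|\partial_s v|$ for all $v\in C^\infty(\dOm)$ and $t\ge0$.
\end{enumerate}
\end{theorem}

The condition is easy to test. For centrally symmetric domains it is local, and it matches Theorem~\ref{thm:CCK} with no loss in the constant.

\begin{theorem}\label{thm:sym}
Let $\Omega\subset\R^2$ be simply connected.
\begin{enumerate}
\item[(a)] If $g''+g\ge\frac12\max_\theta|g(\theta+\pi)-g(\theta)|$, then $\Omega$ is Steklov-convex.
\item[(b)] Let $\Omega$ be symmetric about the point $\psi(0)$. Then $\Omega$ is Steklov-convex if and only if $g''+g\ge0$, that is, if and only if the curve $\theta\mapsto|\psi'(e^{i\theta})|e^{i\theta}$ is convex.
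\item[(c)] In the setting of \textup{(b)}, if $g''+g<0$ at some critical point of $g$, then the Allen--Cahn reaction has a pattern for all small $\e$.
\end{enumerate}
\end{theorem}

Part (a) covers every domain that is $C^{3,\alpha}$ close to a disk, for any fixed $\alpha\in(0,1)$. Closeness in $C^3$ is not enough; see Remark~\ref{rem:C3}.

The examples in \cite{CCK} are rectangles, regular polygons, and smooth approximations of them. For $0<r<1$, let $\mathcal R_{\alpha,r}$ and $\mathcal P_{N,r}$ be the images of $\{|z|<r\}$ under the Schwarz--Christoffel maps
\[
\int_0^z\frac{dw}{(1-2w^2\cos\alpha+w^4)^{1/2}}\qquad\text{and}\qquad\int_0^z\frac{dw}{(1-w^N)^{2/N}} .
\]
Here $0<\alpha<\pi$, and $N\ge4$ is even. These convex domains are nearly round for small $r$. As $r\to1$ they tend to a rectangle of arbitrary shape and to the regular $N$-gon. For them we can decide the question completely.

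\begin{corollary}\label{cor:thresh}
Problem \eqref{eq:pde} has no pattern for any $f\in C^1(\R)$
\begin{enumerate}
\item[(a)] in $\mathcal R_{\alpha,r}$, if and only if $1-r^4\ge2r^2\sin\alpha$;
\item[(b)] in $\mathcal P_{N,r}$, if and only if $r^N\le N-1-\sqrt{N(N-2)}$.
\end{enumerate}
In all remaining cases the Allen--Cahn reaction has a pattern for small $\e$.
\end{corollary}

For the rounded square, the threshold is $r^2=\sqrt2-1$.

We turn to gradient systems. Now $u$ takes values in $\R^m$, $f=-\nabla G$ with $G\in C^2(\R^m)$, and $f'(u)\xi^2$ in \eqref{eq:stab} is read as $Df(u)\xi\cdot\xi$. A solution is \emph{strictly stable} if \eqref{eq:stab} is strict for $\xi\not\equiv0$. In contrast with interior reactions, systems behave very differently from scalar equations. For them we obtain a full classification.

\begin{theorem}\label{thm:systems}
Let $\Omega\subset\R^2$ be simply connected. No gradient system \eqref{eq:pde} has a pattern in $\Omega$ if and only if
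\begin{equation}\label{eq:ode}
Pa'+\bigl(\tfrac12P'+b\bigr)a=C
\end{equation}
for some constant $C$ and some real trigonometric polynomials $P$ and $b$, of degrees at most $2$ and $1$ respectively, with $P\ge0$ and $P\not\equiv0$.

In every other simply connected domain there is a strictly stable pattern with $m=2$, for some $G\in C_c^\infty(\R^2)$.
\end{theorem}

\begin{corollary}\label{cor:systems}
Among simply connected planar domains:
\begin{enumerate}
\item[(a)] those with a rotational symmetry of order at least $3$ and no patterns for gradient systems are exactly the disks;
\item[(b)] those with two orthogonal axes of symmetry and no patterns for gradient systems are exactly the disks and the domains similar to
\[
\{(x_1,x_2):\ \cosh x_1<c\cos x_2,\ |x_2|<\pi/2\},\qquad c>1;
\]
\item[(c)] there are nonconvex ones with no patterns for gradient systems.
\end{enumerate}
\end{corollary}

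The domains in (b) are bounded by the Angenent ovals, known from the curve shortening flow \cite{Ang}. They can be arbitrarily elongated. No noncircular ellipse is among them.

In higher dimensions the ball is much less special, even for systems.

\begin{theorem}\label{thm:higher}
For each $n\ge3$ there is $\delta_n>0$ with the following property. Let $\Omega=\Phi(B_1)\subset\R^n$, where $\Phi$ is a smooth diffeomorphism of $\overline B_1$ onto $\overline\Omega$ with $\|\Phi-\mathrm{id}\|_{C^3}\le\delta_n$. Then every stable solution of every gradient system \eqref{eq:pde} in $\Omega$ is constant. In particular, this holds for all scalar $f\in C^1(\R)$.
\end{theorem}

Two questions remain open. By Corollary~\ref{cor:systems}(c), Steklov convexity is not necessary in general for the absence of scalar patterns, and we do not have a necessary and sufficient condition covering all planar domains in the scalar case. For $n\ge3$ we do not have a sharp condition.

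Let us indicate which ideas come from earlier work. Testing stability with the modulus of a gradient goes back to Sternberg and Zumbrun \cite{SZ}. Its nonlocal form, in which the positive and negative parts of a derivative interact, appears in \cite{CSV,FS}. The M\"obius covariance of the half-Laplacian on the circle is classical; see \cite{DLR} for the related Poho\u zaev identity. Building the reaction out of a prescribed solution is a device used by Yanagida \cite{Yan} in one dimension. Theorem~\ref{thm:higher} adapts the averaging over conformal fields of Lawson and Simons \cite{LS} and Xin \cite{Xin}. The new point in Theorem~\ref{thm:main} is to use a different conformal field at each boundary point, in the way one uses supporting lines of a convex set.

\subsection{Proof of the main theorem}

We state here the two intermediate results behind Theorem~\ref{thm:main} and deduce the theorem from them. The first is a Bochner inequality for the Dirichlet-to-Neumann operator.

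\begin{proposition}[proved later as Proposition~\ref{prop:bochner}]\label{prop:bochner-intro}
If $\Omega$ is Steklov-convex and $v\in C^2(\dOm)$, then
\[
|\partial_sv|\,\Lambda_\Omega|\partial_sv|\le\partial_sv\;\partial_s\Lambda_\Omega v\qquad\text{a.e.\ on }\dOm .
\]
\end{proposition}

The second is a form of the strong maximum principle. Let $Q(\xi)$ denote the left-hand side of \eqref{eq:stab} for the harmonic extension of a function $\xi$ on $\dOm$.

\begin{lemma}[proved later as Lemma~\ref{lem:pos}]\label{lem:pos-intro}
Let $u$ be a stable scalar solution in a simply connected planar domain. If $\xi\ge0$ is Lipschitz on $\dOm$ and $Q(\xi)\le0$, then either $\xi\equiv0$ or $\xi>0$ everywhere.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ be the trace of a stable solution $u$, and let $\xi=|\partial_sv|$. Since $\Lambda_\Omega v=f(v)$, Proposition~\ref{prop:bochner-intro} gives
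\[
\xi\,\Lambda_\Omega\xi\le\partial_sv\,\partial_s\bigl(f(v)\bigr)=f'(v)\,\xi^2 .
\]
Integrating over $\dOm$, we get $Q(\xi)\le0$. The function $\xi$ vanishes at a maximum point of $v$. By Lemma~\ref{lem:pos-intro} it vanishes identically. Hence $v$ is constant, and so is its harmonic extension $u$.
\end{proof}

\subsection{Plan of the paper}
The remaining sections are the following.
\begin{itemize}
\item[2.] The half-Laplacian on the circle and its conformal fields.
\item[3.] The Bochner inequality. Characterizations of Steklov convexity.
\item[4.] Centrally symmetric domains and exact thresholds.
\item[5.] Classification of the domains without patterns for gradient systems.
\item[6.] Domains close to a ball in higher dimensions.
\item[A.] Appendix. Computing $g''+g$ for rounded rectangles and polygons.
\end{itemize}

\section{The half-Laplacian on the circle and its conformal fields}\label{sec:circle}

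In this section we transfer the planar problem to $\T=\R/2\pi\mathbb Z$. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom}, $\psi$ extends to a smooth diffeomorphism of the closed disk onto $\overline\Omega$. Thus $a$ and $g$ are smooth and positive. We identify $\theta\in\T$ with $\psi(e^{i\theta})\in\dOm$, and a prime denotes $d/d\theta$.

Let $\Lambda$ be the half-Laplacian on $\T$, so that $\Lambda e^{ik\theta}=|k|e^{ik\theta}$. For $v\in H^1(\T)$ we have $\Lambda v\in L^2(\T)$ and
\begin{equation}\label{eq:kernel}
\Lambda v(x)=\mathrm{p.v.}\!\int_\T K(x,y)\bigl(v(x)-v(y)\bigr)\,dy,\quad K(x,y)=\frac1{2\pi(1-\cos(x-y))},
\end{equation}
for almost every $x$. If $v$ is smooth, this holds for every $x$. By conformal invariance,
\[
\partial_s=g\,\partial_\theta,\qquad\Lambda_\Omega=g\Lambda .
\]
Hence a harmonic function $u$ with trace $U$ solves \eqref{eq:pde} exactly when
\begin{equation}\label{eq:circle}
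\Lambda U=a\,f(U)\qquad\text{on }\T .
\end{equation}
Harmonic extensions minimize the Dirichlet integral. Therefore $u$ is stable if and only if
\[
Q(\xi)=\int_\T\bigl(\xi\cdot\Lambda\xi-a\,Df(U)\xi\cdot\xi\bigr)\,d\theta\ge0\qquad\text{for all }\xi\in H^{1/2}(\T;\R^m).
\]

Let $\M$ be the real span of $1$, $\cos\theta$, and $\sin\theta$. If $X$ is a conformal field of the disk, then $X(z)/(iz)$ is real on the circle and has at most a simple pole at $0$. By reflection, its boundary values belong to $\M$. Conversely, each element of $\M$ arises in this way. So the conformal fields of $\Omega$ are given on $\dOm$ by $\ell\,\partial_\theta$ with $\ell\in\M$, and their length is $a|\ell|$. Consequently, $\Omega$ is Steklov-convex if and only if
\begin{equation}\label{eq:SC}
\text{for each }x\in\T\text{ there is }\ell_x\in\M\text{ with }|\ell_x|\le g\text{ on }\T\text{ and }\ell_x(x)=g(x).
\end{equation}
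We say that $\ell\in\M$ is \emph{tangent to $g$ at $x$} if $\ell(x)=g(x)$ and $\ell'(x)=g'(x)$. The function $\ell_x$ in \eqref{eq:SC} has this property, because $g-\ell_x$ has a minimum at $x$.

\begin{lemma}\label{lem:cov}
For $\ell\in\M$ and $V\in C^2(\T;\R^m)$,
\[
\Lambda(\ell V')=(\ell\,\Lambda V)'\quad\text{in }L^2,\qquad\text{and}\qquad\int_\T\ell\,V'\cdot\Lambda V\,d\theta=0 .
\]
\end{lemma}

\begin{proof}
By linearity and density, it suffices to check the first identity for $V=e^{ik\theta}$ and $\ell=e^{ij\theta}$ with $|j|\le1$. It then reads $k|k+j|=|k|(k+j)$. This holds because the integers $k$ and $k+j$ cannot have strictly opposite signs. For the second identity,
\[
\int_\T\ell V'\cdot\Lambda V=\int_\T\Lambda(\ell V')\cdot V=\int_\T(\ell\Lambda V)'\cdot V=-\int_\T\ell V'\cdot\Lambda V.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pos}
Let $U$ be a stable scalar solution of \eqref{eq:circle}. If $\xi\ge0$ is Lipschitz and $Q(\xi)\le0$, then either $\xi\equiv0$ or $\xi>0$ on $\T$.
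\end{lemma}

\begin{proof}
Since $Q\ge0$, the function $\xi$ minimizes $Q$, and thus $\Lambda\xi=af'(U)\xi$. Take $M>\max|af'(U)|$. Then $F=(M+af'(U))\xi$ is continuous and nonnegative, and
\[
\xi=(\Lambda+M)^{-1}F=\int_0^\infty e^{-Mt}e^{-t\Lambda}F\,dt .
\]
The operator $e^{-t\Lambda}$ is convolution with the Poisson kernel, which is positive. Hence $\xi>0$ everywhere unless $F\equiv0$, in which case $\xi\equiv0$.
\end{proof}

\section{The Bochner inequality. Characterizations of Steklov convexity}

The arclength field $g\,\partial_\theta$ is not conformal in general. At a given point, however, it can be replaced by any conformal field that is tangent to it there. This is the content of the next lemma.

\begin{lemma}\label{lem:key}
Let $V\in C^2(\T)$ and let $\phi$ be Lipschitz. The following holds for almost every $x$, and for every $x$ if $V$ and $\phi$ are smooth. If $\sigma\in\{-1,1\}$, $\phi(x)=\sigma g(x)V'(x)$, and $\ell\in\M$ is tangent to $g$ at $x$, then
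\begin{equation}\label{eq:key}
\sigma\,(g\Lambda V)'(x)-\Lambda\phi(x)=\mathrm{p.v.}\!\int_\T K(x,y)\,\bigl(\phi-\sigma\ell V'\bigr)(y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\Lambda V\in H^1$ is differentiable almost everywhere. By tangency and Lemma~\ref{lem:cov},
\[
(g\Lambda V)'(x)=(\ell\Lambda V)'(x)=\Lambda(\ell V')(x).
\]
So the left-hand side of \eqref{eq:key} equals $-\Lambda(\phi-\sigma\ell V')(x)$. Since $\phi-\sigma\ell V'$ vanishes at $x$, formula \eqref{eq:kernel} gives the claim. The exceptional null set can be chosen independently of $\ell$: it is enough to apply \eqref{eq:kernel} and Lemma~\ref{lem:cov} to a basis of $\M$.
\end{proof}

\begin{proposition}\label{prop:bochner}
Let $\Omega$ be Steklov-convex, $V\in C^2(\T)$, and $\xi=g|V'|$. Then
\[
\xi\,\Lambda\xi\le gV'\,(g\Lambda V)'\qquad\text{a.e.\ on }\T .
\]
\end{proposition}

After multiplication by $g$, this is Proposition~\ref{prop:bochner-intro}.

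\begin{proof}
Both sides vanish where $V'=0$. At a point $x$ with $V'(x)\ne0$, apply Lemma~\ref{lem:key} with $\phi=\xi$, with $\sigma$ the sign of $V'(x)$, and with $\ell=\ell_x$ from \eqref{eq:SC}. The integrand in \eqref{eq:key} is nonnegative, since $|\ell_x|\le g$. Thus $\Lambda\xi(x)\le\sigma(g\Lambda V)'(x)$. Now multiply by $\xi(x)=\sigma g(x)V'(x)$.
\end{proof}

We next prove the characterizations. We use the standard facts that $e^{-t\Lambda_\Omega}$ preserves positivity and constants, and that $e^{-t\Lambda_\Omega}v$ is smooth on $[0,\infty)\times\T$ when $v$ is smooth.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Given $x\in\T$, let
\[
\ell^0(y)=g(x)+g'(x)\sin(y-x).
\]
The elements of $\M$ that vanish to second order at $x$ are the multiples of $1-\cos(y-x)$. Hence the elements tangent to $g$ at $x$ are the functions $\ell^0-c/K(x,\cdot)$ with $c\in\R$. It follows that \eqref{eq:SC} holds at $x$ if and only if some $c$ satisfies
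\[
K(x,\cdot)(\ell^0-g)\le c\le K(x,\cdot)(\ell^0+g)\qquad\text{on }\T\setminus\{x\}.
\]
In turn, this is equivalent to
\begin{equation}\label{eq:three}
K(x,y')\,(\ell^0-g)(y')\le K(x,y)\,(\ell^0+g)(y)\qquad\text{for all }y,y'\ne x .
\end{equation}

\smallskip
{\it Step 1. {\rm(a)} and {\rm(b)} are equivalent.}
Differentiating \eqref{eq:W} with $\partial_s=g\partial_\theta$, we find
\[
W_{pq}=4g(x)K(x,y)g(y),\qquad W_{pp}=c(x)-4g(x)K(x,y)\ell^0(y),
\]
where $c(x)$ does not depend on $y$. Thus (b) is precisely \eqref{eq:three}.

\smallskip
{\it Step 2. {\rm(a)} implies {\rm(c)}.}
Let $\phi\ge g|v'|$ be smooth, and set $V=e^{-t\Lambda_\Omega}v$ and $Z=e^{-t\Lambda_\Omega}\phi$. We claim that, for every $\eta>0$,
\[
g|V'|<Z+\eta(1+t)\qquad\text{for all }t\ge0.
\]
Otherwise there are a first time $t>0$, a point $x$, and a sign $\sigma$ for which $\sigma gV'=Z+\eta(1+t)$. At that point, $\partial_t(\sigma gV')\ge\partial_tZ+\eta$. On the other hand, apply Lemma~\ref{lem:key} at time $t$ to $Z+\eta(1+t)$ and $\ell_x$. The integrand is nonnegative, so $\Lambda Z(x)\le\sigma(g\Lambda V)'(x)$. Multiplied by $-g(x)$, this says that $\partial_tZ\ge\partial_t(\sigma gV')$, a contradiction. We obtain (c) by letting $\eta\to0$ and $\phi\to g|v'|$ uniformly.

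\smallskip
{\it Step 3. {\rm(c)} implies {\rm(a)}.}
Let $V$ be smooth with $V'(x)>0$. Let $\phi\ge g|V'|$ be smooth and equal to $gV'$ near $x$. By (c),
\[
\partial_se^{-t\Lambda_\Omega}V(x)\le e^{-t\Lambda_\Omega}\phi(x),
\]
with equality at $t=0$. Differentiating at $t=0$ shows that the left-hand side of \eqref{eq:key}, with $\sigma=1$, is nonnegative. Letting $\phi\to g|V'|$ uniformly, we get
\begin{equation}\label{eq:dual}
\int_\T K(x,y)\,\bigl(g|V'|-\ell^0V'\bigr)(y)\,dy\ge0 .
\end{equation}
The integral converges absolutely, since $g-\ell^0=O(|y-x|^2)$.

Let $x,y,y'$ be distinct. Take smooth nonnegative bumps $\rho_x,\rho_y,\rho_{y'}$ of integral one, with disjoint supports, centered and positive at these points. Use \eqref{eq:dual} with $V'=\tau\rho_x+\rho_{y'}-(1+\tau)\rho_y$, where $\tau>0$. Let $\tau\to0$, and then shrink the bumps. This gives \eqref{eq:three} for $y\ne y'$. The case $y=y'$ is trivial.
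\end{proof}

\section{Centrally symmetric domains and exact thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
(a) Let $c=\frac12\max_\theta|g(\theta+\pi)-g(\theta)|$. Given $x$, define $\ell\in\M$ by
\[
\ell(y)=c+(g(x)-c)\cos(y-x)+g'(x)\sin(y-x).
\]
It is tangent to $g$ at $x$ and satisfies $\ell''+\ell=c$. Hence, for $|y-x|\le\pi$,
\[
g(y)-\ell(y)=\int_x^y\sin(y-t)\,\bigl(g''+g-c\bigr)(t)\,dt\ge0 .
\]
Moreover,
\[
\ell(y)=2c-\ell(y+\pi)\ge2c-g(y+\pi)\ge-g(y).
\]
This proves \eqref{eq:SC}.

(b) The symmetry of $\Omega$ makes $\psi-\psi(0)$ odd, so that $g$ is $\pi$-periodic. Thus $g''+g\ge0$ is sufficient by (a). Conversely, let $\ell_x$ be as in \eqref{eq:SC}, and let $c$ be its mean value. From
\[
2c-g(x)=\ell_x(x+\pi)\ge-g(x+\pi)=-g(x)
\]
we get $c\ge0$. Since $g-\ell_x$ has a minimum at $x$,
\[
(g''+g)(x)\ge(\ell_x''+\ell_x)(x)=c\ge0 .
\]
Finally, $g''+g$ has the sign of the curvature of the polar curve of radius $1/g$.

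(c) Suppose that $g'(x)=0$ and $(g''+g)(x)<0$. In the angular variables,
\[
\frac\pi4W=\log\Bigl|2\sin\frac{x-y}2\Bigr|-\frac12\log g(x)-\frac12\log g(y).
\]
At $y=x+\pi$ its gradient vanishes. Its Hessian has diagonal entries $-\frac14-\frac{g''}{2g}$ and off-diagonal entries $\frac14$. The eigenvalues are $-\frac{g''}{2g}$ and $-\frac{g''+g}{2g}$, and both are positive. So $W$ has an isolated local minimizer, and Theorem~\ref{thm:CCK} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thresh}]
Both families are centrally symmetric. By Lemma~\ref{lem:app}, $g''+g\ge0$ holds when the stated inequality does. Then Theorems~\ref{thm:sym}(b) and~\ref{thm:main} exclude patterns. When the inequality fails, the same lemma shows that $g''+g<0$ at a critical point of $g$, and Theorem~\ref{thm:sym}(c) applies.
\end{proof}

\begin{remark}\label{rem:C3}
In the plane, patterns occur in domains arbitrarily $C^3$ close to the disk. Indeed, for small $\delta>0$ let
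\[
\log\psi'(z)=-\frac\delta4\sum_{j=1}^k\frac{z^{2j}}{j^3},
\]
and write $h+i\tilde h$ for its boundary values. The partial sums of $\sum j^{-1}\sin2j\theta$ are uniformly bounded. Therefore $\|h\|_{C^1}+\|\tilde h\|_{C^2}\le C\delta$, uniformly in $k$. So $\psi$ maps the disk onto a centrally symmetric convex domain whose curvature $\kappa=e^{-h}(1+\tilde h')$ satisfies $|\kappa-1|+|\partial_s\kappa|\le C\delta$. However, $g'(0)=0$ and $g''(0)/g(0)=-\delta\sum_{j\le k}j^{-1}<-1$ for large $k$. Theorem~\ref{thm:sym}(c) then gives a pattern.
\end{remark}

\section{Classification of the domains without patterns for gradient systems}

We first rewrite \eqref{eq:ode}. By the Fej\'er--Riesz theorem, the admissible polynomials $P$ are exactly the finite sums $\sum_ib_i^2$, with $b_i\in\M$ not all zero. For such $P$, equation \eqref{eq:ode} reads
\begin{equation}\label{eq:ode2}
\sum_ib_i(ab_i)'=C-ab .
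\end{equation}

Suppose that $g\in\M$. Then \eqref{eq:ode2} holds with $b_1=g$, $b=0$, and $C=0$. In this case $\Omega$ is a disk. Indeed, $g$ is a multiple of $|1-\bar z_0e^{i\theta}|^2$ for some $|z_0|<1$. Since $\psi'$ has no zeros, it is then a multiple of $(1-\bar z_0z)^{-2}$, and $\psi$ is a M\"obius map.

The two halves of Theorem~\ref{thm:systems} are the next two propositions.

\begin{proposition}\label{prop:none}
If \eqref{eq:ode2} holds, then every stable solution of every gradient system in $\Omega$ is constant.
\end{proposition}

\begin{proof}
If $\Omega$ is a disk, we choose $\psi$ affine and use \eqref{eq:ode2} with $b_1=\cos\theta$, $b_2=\sin\theta$, $b=0$, and $C=0$.

Let $U$ be a stable solution and let $L=\Lambda-aDf(U)$. By Lemma~\ref{lem:cov} and \eqref{eq:circle},
\[
L(b_iU')=\bigl(ab_if(U)\bigr)'-ab_i\bigl(f(U)\bigr)'=(ab_i)'f(U).
\]
Therefore
\[
\sum_iQ(b_iU')=\int_\T(C-ab)\,U'\cdot f(U)=-C\int_\T\bigl(G(U)\bigr)'-\int_\T b\,U'\cdot\Lambda U=0,
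\]
where we used Lemma~\ref{lem:cov} once more. Since $Q\ge0$, each $b_iU'$ minimizes $Q$. Hence $L(b_iU')=0$, that is, $(ab_i)'f(U)\equiv0$ for all $i$.

Assume that $f(U)\not\equiv0$. Then all the functions $ab_i$ are constant on some arc, say $ab_i=c_i$. For our choice in the disk this is impossible. In the other cases, we may take the arc inside a component $I$ of $\{P>0\}$. By \eqref{eq:ode}, $a$ is real analytic on $I$. So $ab_i=c_i$ on all of $I$, and $a^2P=\sum c_i^2>0$ there. Thus $P$ cannot vanish at an endpoint of $I$, which means that $I=\T$. Choosing $i$ with $c_i\neq0$, we get $g=b_i/c_i\in\M$. But then $\Omega$ is a disk, a contradiction.

We conclude that $\Lambda U=af(U)=0$, so $U$ is constant.
\end{proof}

For the converse, we perturb the map $\theta\mapsto e^{i\theta}$ and construct the potential afterwards. A steep potential confines the map to its image curve. The only directions that are not already stable are then the three conformal fields.

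\begin{proposition}\label{prop:exist}
Assume that \eqref{eq:ode2} fails for every admissible choice of $b_i$, $b$, and $C$. Then, for some $G\in C_c^\infty(\R^2)$, problem \eqref{eq:pde} has a smooth, nonconstant, strictly stable solution.
\end{proposition}

\begin{proof}
As observed above, the hypothesis implies that $g\notin\M$.

\smallskip
{\it Step 1. There is a smooth function $j_0$, orthogonal in $L^2(\T)$ to $\M$ and to $g$, such that the quadratic form
\[
B_{j_0}(\ell)=\int_\T g\,\ell\,(a\ell)'\,j_0\,d\theta
\]
is positive definite on $\M$.}

As $j$ ranges over the smooth functions orthogonal to $\M+\R g$, the forms $B_j$ fill a linear subspace of the space of quadratic forms on $\M$. Suppose that this subspace misses the open convex cone of positive definite forms. Then some nonzero linear functional vanishes on the subspace and is nonnegative on the cone. Every such functional can be written as $B\mapsto\sum_iB(b_i)$, with $b_i\in\M$ not all zero. Thus $g\sum_ib_i(ab_i)'$ is orthogonal to all the functions $j$, and so it belongs to $\M+\R g$. Multiplying by $a$, we obtain \eqref{eq:ode2}, contrary to the hypothesis.

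\smallskip
{\it Step 2. Construction of the solution and of the potential.}

Identify $\R^2$ with $\mathbb C$. Let $T$ be the Fourier multiplier with symbol
\[
\frac{|k+1|+|k-1|}2-1=\max\{|k|-1,0\}.
\]
Its kernel is $\M$, and it maps $C^\infty(\T)$ onto the smooth functions orthogonal to $\M$. For real $\beta$ we have
\begin{equation}\label{eq:T}
ie^{i\theta}\cdot\Lambda(i\beta e^{i\theta})=\beta+T\beta,\qquad e^{i\theta}\cdot(i\beta e^{i\theta})'=-\beta .
\end{equation}
Hence, for $U=e^{i\theta}(1+i\beta)$, the function $J=U'\cdot\Lambda U$ equals $T\beta$ plus a quadratic expression in $\beta$.

Choose a smooth $\beta_0$ with $T\beta_0=j_0$. Since $g\notin\M$, we can also choose a smooth $\beta_1$ with $\int gT\beta_1=1$. For $\beta=t\beta_0+\tau\beta_1$, the integral $\int gJ$ is a polynomial in $(t,\tau)$ that vanishes at the origin and has linear part $\tau$. By the implicit function theorem it vanishes along a curve $\tau=\tau(t)=O(t^2)$. We obtain smooth maps $U_t$, which are embeddings for small $t$, with
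\[
J_t=U_t'\cdot\Lambda U_t=tj_0+O(t^2),\qquad\int_\T gJ_t\,d\theta=0 .
\]

The last identity provides a periodic function $\Gamma$ with $\Gamma'=-gJ_t$. Let $\mathbf n$ be a unit normal along the curve $U_t$. Given $M\ge0$, define $G$ in a tubular neighborhood of the curve by
\[
G\bigl(U_t(\theta)+\rho\,\mathbf n(\theta)\bigr)=\Gamma(\theta)-\rho\,\bigl(g\Lambda U_t\cdot\mathbf n\bigr)(\theta)+\frac M2\rho^2,
\]
and cut it off away from the curve. Then $f(U_t)=-\nabla G(U_t)=g\Lambda U_t$. So $U_t$ solves \eqref{eq:circle} for every $M$. The corresponding second variation is
\[
Q_M(\xi)=Q_0(\xi)+M\int_\T a\,(\xi\cdot\mathbf n)^2\,d\theta .
\]

\smallskip
{\it Step 3. For small $t>0$, the form $Q_0$ is positive on nonzero tangential fields.}

Since $Df(U_t)U_t'=(g\Lambda U_t)'$, for $\beta\in H^{1/2}(\T)$ we have
\[
S_t(\beta):=Q_0(\beta U_t')=\int_\T\Bigl(\beta U_t'\cdot\Lambda(\beta U_t')-a\beta^2\,U_t'\cdot(g\Lambda U_t)'\Bigr)\,d\theta .
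\]
The forms $S_t$ are bounded on $H^{1/2}$, and $S_t-S_0$ has norm $O(t)$. By \eqref{eq:T}, $S_0(\beta)=\int\beta\,T\beta$. This form has kernel $\M$ and is coercive on its orthogonal complement. For $\ell\in\M$, Lemma~\ref{lem:cov} gives
\[
S_t(\ell)=\int_\T\bigl(\ell\ell'-a\ell^2g'\bigr)J_t=\int_\T g\,\ell\,(a\ell)'J_t=tB_{j_0}(\ell)+O(t^2)\|\ell\|^2 ,
\]
where norms are taken in $H^{1/2}$. Write $\beta=\ell+\gamma$ with $\ell\in\M$ and $\gamma\perp\M$. By Step~1, there are constants $c,C_1>0$ such that, for small $t>0$,
\[
S_t(\beta)\ge ct\|\ell\|^2-C_1t\|\ell\|\,\|\gamma\|+c\|\gamma\|^2 .
\]
This is positive definite when $C_1^2t<4c^2$. We fix such a value of $t$.

\smallskip
{\it Step 4. For large $M$, the form $Q_M$ is positive definite.}

Otherwise there are $M_k\to\infty$ and $\xi_k$ with $\|\xi_k\|_{L^2}=1$ and $Q_{M_k}(\xi_k)\le0$. Then $\xi_k$ is bounded in $H^{1/2}$, and $\xi_k\cdot\mathbf n\to0$ in $L^2$. A subsequence converges weakly in $H^{1/2}$ and strongly in $L^2$. The limit $\xi$ is a nonzero tangential field, and $Q_0(\xi)\le0$ by lower semicontinuity. This contradicts Step~3. The harmonic extension of $U_t$ to $\Omega$ is the required solution.
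\end{proof}

This completes the proof of Theorem~\ref{thm:systems}. It also shows that condition \eqref{eq:ode} does not depend on the choice of $\psi$.

\begin{proof}[Proof of Corollary~\ref{cor:systems}]
Disks satisfy \eqref{eq:ode}. For fixed $a$, the equation is linear in $(P,b,C)$. We may therefore average it over the symmetries of $a$, and the averaged $P$ is still nonnegative and nonzero. In (a) and (b) we let $\psi(0)$ be the center of symmetry.

(a) Here $a$ is $2\pi/N$-periodic for some $N\ge3$. After averaging, $P>0$ and $b$ are constants. The only periodic solutions of $Pa'+ba=C$ are constant, so $\Omega$ is a disk.

(b) We may assume that $a$ is even and $\pi$-periodic. The reflection $\theta\mapsto-\theta$ turns $(P,b,C)$ into $(P(-\cdot),-b(-\cdot),-C)$. After averaging,
\[
P=P_0+P_2\cos2\theta,\qquad b=0,\qquad C=0 .
\]
Equation \eqref{eq:ode} becomes $(Pa^2)'=0$. In particular $P>0$, so $P$ is a multiple of $|1-\rho e^{2i\theta}|^2$ with $-1<\rho<1$. Thus $\psi'$ is a multiple of $(1-\rho z^2)^{-1}$. Conversely, each such map satisfies \eqref{eq:ode}. The value $\rho=0$ gives a disk. Otherwise $\Omega$ is similar to the image of $\{|z|<|\rho|^{1/2}\}$ under $2\operatorname{artanh}z$. Since
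\[
\Bigl|\tanh\frac{x_1+ix_2}2\Bigr|^2=\frac{\cosh x_1-\cos x_2}{\cosh x_1+\cos x_2},
\]
this image is the oval with $c=(1+|\rho|)/(1-|\rho|)$.

(c) Let $\psi(z)=z+\frac\lambda2z^2$ with $\frac12<\lambda<1$. This map is a diffeomorphism of the closed disk onto its image. The image is not convex, because $1+z\psi''/\psi'$ is negative at $z=-1$. Here $a^2=1+\lambda^2+2\lambda\cos\theta$, and \eqref{eq:ode} holds with $P=a^2$, $b=-P'$, and $C=0$.
\end{proof}

\section{Domains close to a ball in higher dimensions}

For $n\ge3$, the Dirichlet integral is no longer invariant under the conformal group of the ball. On average its second variation along this group is strictly negative, and this sign survives perturbation.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $u$ be a stable solution, $U=u\circ\Phi$, and $S=\partial B_1$. In the ball, the energy becomes
\[
E(U)=\frac12\int_{B_1}A\nabla U\cdot\nabla U\,dx+\int_Sa\,G(U)\,d\mathcal H^{n-1},
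\]
with summation over the components of $U$. Here $A=|\det D\Phi|\,D\Phi^{-1}D\Phi^{-T}$, and $a$ now denotes the tangential Jacobian of $\Phi$. We have
\[
\|A-I\|_{C^2(\overline B_1)}+\|a-1\|_{C^2(S)}\le C\delta_n ,
\]
where $C$ stands for dimensional constants.

Let $X$ be a smooth vector field on $\overline B_1$ that is tangent to $S$, and let $\phi_t$ be its flow. By a change of variables, $E(U\circ\phi_{-t})$ is the same functional evaluated at $U$, with $A$ and $a$ replaced by their pullbacks under $\phi_t$. The generators of these pullbacks are
\[
\Lie_XA=X\cdot\nabla A+(\dv X)A-DX\,A-A\,DX^T,\qquad\Lie_Xa=\dv_S(aX).
\]
On the other hand, $\|U\circ\phi_{-t}-U\|_{C^1}=O(t)$. Since $U$ is a stable critical point, $E(U\circ\phi_{-t})\ge E(U)-o(t^2)$. Taking the first and second derivatives at $t=0$, we obtain
\begin{align}
\frac12\int_{B_1}(\Lie_XA)\nabla U\cdot\nabla U+\int_S(\Lie_Xa)\,G(U)&=0,\label{eq:first}\\
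\frac12\int_{B_1}(\Lie_X^2A)\nabla U\cdot\nabla U+\int_S(\Lie_X^2a)\,G(U)&\ge0.\label{eq:second}
\end{align}

We use \eqref{eq:second} with the conformal fields
\[
X_i=\frac{1+|x|^2}2\,e_i-x_i\,x,\qquad i=1,\dots,n .
\]
On $S$ we have $X_i=\nabla_Sx_i$. Thus $\sum_iX_i\dv_SX_i=0$ and $\sum_i(X_i\cdot\nabla_Sa)X_i=\nabla_Sa$, which gives $\sum_i\Lie_{X_i}^2a=\Delta_Sa$. Choose a smooth field $Y$ on $\overline B_1$ with $Y=-\nabla_Sa/a$ on $S$ and $\|Y\|_{C^1}\le C\delta_n$. Then $\Lie_Ya=-\Delta_Sa$. Summing \eqref{eq:second} over $i$ and adding \eqref{eq:first} for $Y$, we eliminate the potential:
\begin{equation}\label{eq:trace}
\int_{B_1}\Bigl(\sum_i\Lie_{X_i}^2A+\Lie_YA\Bigr)\nabla U\cdot\nabla U\,dx\ge0 .
\end{equation}

Now $DX_i+DX_i^T=-2x_iI$. So for a scalar function $\mu$,
\[
\Lie_{X_i}(\mu I)=\bigl(X_i\cdot\nabla\mu-(n-2)x_i\mu\bigr)I .
\]
Applying this twice and summing,
\[
\sum_i\Lie_{X_i}^2I=-(n-2)\Bigl(\frac n2\bigl(1-|x|^2\bigr)+|x|^2\Bigr)I\le-(n-2)I .
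\]
Hence the matrix in \eqref{eq:trace} is at most $(-(n-2)+C\delta_n)I$. It is negative definite if $\delta_n$ is small, and then $\nabla U\equiv0$.
\end{proof}

\appendix
\section{Computing $g''+g$ for rounded rectangles and polygons}

We parametrize $\mathcal R_{\alpha,r}$ and $\mathcal P_{N,r}$ by composing the Schwarz--Christoffel maps with $z\mapsto rz$.

\begin{lemma}\label{lem:app}
For these domains, $g''+g\ge0$ on $\T$ if the corresponding inequality in Corollary~\ref{cor:thresh} holds. Otherwise $g''+g<0$ at a critical point of $g$.
\end{lemma}

\begin{proof}
For $\mathcal R_{\alpha,r}$, set $k=(1+r^4)/(2r^2)>1$ and $c=\cos2\theta$. Then $g$ is a constant multiple of $F^{1/4}$, where
\[
F=\bigl(k-\cos(2\theta+\alpha)\bigr)\bigl(k-\cos(2\theta-\alpha)\bigr)=(c-k\cos\alpha)^2+(k^2-1)\sin^2\alpha .
\]
We have $F'^2=16(1-c^2)(c-k\cos\alpha)^2$ and $F''=8(1-2c^2+kc\cos\alpha)$. Therefore
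\begin{align*}
F^2\,\frac{g''+g}g&=\frac14FF''-\frac3{16}F'^2+F^2\\
&=(k^2-1-\sin^2\alpha)\,F+3(k^2-1)\sin^2\alpha\,\sin^22\theta .
\end{align*}
This is nonnegative if $k^2-1\ge\sin^2\alpha$, that is, if $1-r^4\ge2r^2\sin\alpha$. Otherwise it is negative at $\theta=0$, where $g'=0$.

For $\mathcal P_{N,r}$, set $\rho=r^N$ and $c=\cos N\theta$. Then $g$ is a constant multiple of $F^{1/N}$, where $F=1+\rho^2-2\rho c$. We find
\begin{align*}
F^2\,\frac{g''+g}g&=F^2+2N\rho\,cF-4(N-1)\rho^2(1-c^2)\\
&=(1+\rho^2)^2-4(N-1)\rho^2+2(N-2)\rho(1+\rho^2)\,c .
\end{align*}
The minimum is attained at $\theta=\pi/N$, where $c=-1$ and $g'=0$. Its value is $(1+\rho)^2\bigl((1+\rho)^2-2N\rho\bigr)$. For $0<\rho<1$, this is nonnegative exactly when $\rho\le N-1-\sqrt{N(N-2)}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ang} S. B. Angenent, \emph{Shrinking doughnuts}, in Nonlinear Diffusion Equations and Their Equilibrium States, 3, Birkh\"auser, 1992, pp.~21--38.

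\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, in S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, pp.~177--206.

\bibitem{Cab} X. Cabr\'e, \emph{Stable solutions to reaction-diffusion elliptic problems}, arXiv:2603.03161.

\bibitem{CCK} X. Cabr\'e, N. C\'onsul, and M. Kurzke, \emph{Minimizers for boundary reactions: renormalized energy, location of singularities, and applications}, arXiv:2603.06435.

\bibitem{CH} R. G. Casten and C. J. Holland, \emph{Instability results for reaction diffusion equations with Neumann boundary conditions}, J. Differential Equations 27 (1978), 266--273.

\bibitem{CSV} E. Cinti, J. Serra, and E. Valdinoci, \emph{Quantitative flatness results and BV-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. 112 (2019), 447--504.

\bibitem{Con} N. C\'onsul, \emph{On equilibrium solutions of diffusion equations with nonlinear boundary conditions}, Z. Angew. Math. Phys. 47 (1996), 194--209.

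\bibitem{CJ} N. C\'onsul and \`A. Jorba, \emph{On the existence of patterns for a diffusion equation on a convex domain with nonlinear boundary reaction}, Internat. J. Bifur. Chaos 15 (2005), 3321--3328.

\bibitem{CS} N. C\'onsul and J. Sol\`a-Morales, \emph{Stability of local minima and stable nonconstant equilibria}, J. Differential Equations 157 (1999), 61--81.

\bibitem{DLR} F. Da Lio, P. Laurain, and T. Rivi\`ere, \emph{A Pohozaev-type formula and quantization of horizontal half-harmonic maps}, arXiv:1607.05504.

\bibitem{FS} A. Figalli and J. Serra, \emph{On stable solutions for boundary reactions: a De Giorgi-type result in dimension $4+1$}, Invent. Math. 219 (2020), 153--177.

\bibitem{JM} S. Jimbo and Y. Morita, \emph{Stability of nonconstant steady-state solutions to a Ginzburg--Landau equation in higher space dimensions}, Nonlinear Anal. 22 (1994), 753--770.

\bibitem{LS} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973), 427--450.

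\bibitem{Lop} O. Lopes, \emph{Radial and nonradial minimizers for some radially symmetric functionals}, Electron. J. Differential Equations (1996), No.~3.

\bibitem{Mat} H. Matano, \emph{Asymptotic behavior and stability of solutions of semilinear diffusion equations}, Publ. Res. Inst. Math. Sci. 15 (1979), 401--454.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Son} M. Sonego, \emph{Boundary-driven patterns in elongated convex domains}, arXiv:2602.20938.

\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\bibitem{Wan} F.-Y. Wang, \emph{Second fundamental form and gradient of Neumann semigroups}, J. Funct. Anal. 256 (2009), 3461--3469.

\bibitem{Xin} Y. L. Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. 47 (1980), 609--613.

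\bibitem{Yan} E. Yanagida, \emph{Stability of stationary distributions in a space-dependent population growth process}, J. Math. Biol. 15 (1982), 37--50.

\end{thebibliography}

\end{document}
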